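\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{condition}{}
\renewcommand{\thecondition}{C\arabic{condition}}
\newtheorem{remark}{Comment}[section]
\newtheorem*{example*}{Example}

\newcommand{\E}{\mathrm{E}}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\tx}{\tilde x}
\newcommand{\SP}{\#\mathsf{P}}
\newcommand{\PP}{\mathsf{PP}}
\newcommand{\cnt}{\#\varphi}

\begin{document}

\title[The exact Chow parameters problem]{Exact reconstruction of threshold functions from their best linear approximations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines the computational complexity of the exact Chow parameters problem. A linear threshold function of $n$ binary variables is identified by the $n+1$ coefficients of its best linear approximation. The problem is to recover weights for the function from these coefficients, under the promise that such weights exist. We prove that the problem is $\SP$-hard and that it is solvable in polynomial time with a $\SP$ oracle. It remains hard when all weights but one are supplied, and evaluating the function at one given point is $\PP$-hard. Under the exponential time hypothesis the optimal running time is $2^{\Theta(n)}$. The proof views the coefficients as a vertex of a set of best linear approximations, and jitters a face of that set so that its support function becomes quadratic. This produces vertices that are easy to write down although their supporting directions encode a counting problem. An application shows that designing a weighted voting game with prescribed Banzhaf values is $\SP$-hard even when such a game is known to exist.

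\medskip\noindent
JEL Classification Codes: C63, C71, D72.\newline
AMS Classification Codes: 68Q17, 52B55, 91A12.
\end{abstract}

\keywords{Chow parameters; threshold function; best linear approximation; support function; jittering; counting complexity; Banzhaf index.}
\maketitle

\section{Introduction}\label{sec:intro}

This paper studies the recovery of a function from its best linear approximation. The functions in question are the linear threshold functions
\[
f(x)=\sign(w_0+w_1x_1+\dots+w_nx_n),\qquad x\in\{-1,1\}^n .
\]
The $n+1$ coefficients of the least squares approximation to $f$ under the uniform distribution are called its Chow parameters. Chow (1961) proved that they determine $f$ among all Boolean functions. His argument gives no way to find the weights, and the search for one has occupied switching theory, voting theory and learning theory since the 1960s. The \emph{exact Chow parameters problem} is the following: given the Chow parameters of a threshold function, output weights for it. De, Diakonikolas, Feldman and Servedio (2014, Section 3.2) solve it in time $2^{O(n)}$. They observe that checking a candidate solution is hard, which suggests intractability without implying it, and they pose the complexity of the problem as an open question.

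We answer this question. The exact Chow parameters problem is polynomial-time equivalent to counting the satisfying assignments of a Boolean formula. It therefore has a polynomial-time algorithm if and only if $\mathsf P=\PP$. Our reduction is deterministic, makes a single query, and has linear size. As a consequence, the exponential dependence on $n$ in the known algorithm is unavoidable under the exponential time hypothesis.

The obstacle to such a result is the promise. An algorithm has to be correct only on the Chow parameters of threshold functions, so a reduction must produce such a vector exactly. Computing Chow parameters from weights is itself $\SP$-hard. Moreover, a reduction that knows the weights learns nothing from the answer. We therefore need a threshold function whose Chow parameters can be computed, to the last bit, by someone who cannot evaluate it.

Our approach comes from the work of Chandrasekhar, Chernozhukov, Molinari and Schrimpf (2012) on set identified functions. They describe the set of best linear approximations to all functions in a band through its support function. They also show that the flat faces caused by discrete regressors acquire curvature when the regressors are jittered. For the band $[-1,1]$ and binary regressors, the vertices of this set are the Chow parameters of threshold functions, and the weights are supporting directions. We select a face of the set and jitter it with noise made of further binary regressors. The support function becomes exactly quadratic in the directions we use. The coordinates of a vertex then report only the normal equations and the residual variance of a linear regression.

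Two complications remain. First, we need a regression in which these quantities are known while a slope coefficient is hard to compute. We obtain one from a reflection identity for three random signs. Second, the points of the cube that are not ties for the selected face also contribute to the Chow parameters, and their contribution is in general as hard to compute as the slope. We show that it depends only on certain second moments, and we mask the construction so that those moments are known.

As an application we consider the design of weighted voting games. We show that finding a game with prescribed Banzhaf values is $\SP$-hard even if a solution is guaranteed to exist.
\medskip

\noindent\textbf{Related Literature.} Winder (1971) and O'Donnell and Servedio (2011) survey the early work on the problem. The latter paper gives the first polynomial-time approximation scheme. De et al.\ (2014) reach error $\epsilon$ in time $\tilde O(n^2)(1/\epsilon)^{O(\log^2(1/\epsilon))}$, and Diakonikolas and Kane (2019) treat polynomial threshold functions.

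The closest lower bounds concern problems without the promise. Gopalan, Nisan and Roughgarden (2018) prove that it is $\SP$-hard to test membership in the polytope spanned by Chow parameters. Diakonikolas and Pavlou (2019) prove intractability of the inverse problem for a class of power indices that includes Banzhaf's. In their formulation the algorithm must also report when no game attains the target. These results leave room for an efficient algorithm that is correct on every attainable target, because its output on other targets could not be checked efficiently. To our knowledge no hardness result was available under the promise. Bresler, Gamarnik and Shah (2014) and Montanari (2015) show that recovering the parameters of a graphical model from its moments is hard. Their reductions query interior points of a moment polytope, whereas here only vertices may be queried.

The support function formula that we use goes back to Beresteanu and Molinari (2008) and Bontemps, Magnac and Maurin (2012). Encoding constraints in weights of different magnitudes is standard since Karp (1972). The masks are a simple form of the secret sharing in the private circuits of Ishai, Sahai and Wagner (2003). Writing a count as the mean of a product of local signs is familiar from Ehrenfeucht and Karpinski (1990). Our upper bound is a routine use of the ellipsoid method; the contribution of the paper is the lower bound.
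\medskip

\noindent\textbf{Structure of the Paper.} Section \ref{sec:framework} sets up the framework and Section \ref{sec:examples} gives examples. Section \ref{sec:main} outlines the argument, describes the construction and states the results. Section \ref{sec:voting} applies them to voting games, and Section \ref{sec:conclusion} discusses what remains. The Appendix contains the proofs.

\section{The General Framework}\label{sec:framework}

Let $x$ be uniform on $\{-1,1\}^n$, and put $\tx=(1,x_1,\dots,x_n)^\top$ and $d=n+1$. Since $\E[\tx\tx^\top]=I_d$, the best linear approximation to a function $\phi$ has coefficient vector
\[
\chi(\phi):=\operatorname*{arg\,min}_b\E[(\phi(x)-b^\top\tx)^2]=\E[\tx\,\phi(x)].
\]
As $\phi$ ranges over the band $-1\le\phi\le1$, these vectors fill the polytope $\mathcal B=\{\chi(\phi):-1\le\phi\le1\}$. Its support function is
\begin{equation}\label{eq:support}
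\sigma(w):=\max_{b\in\mathcal B}w^\top b=\E|w^\top\tx| .
\end{equation}
The maximum is attained by any $\phi$ that equals $1$ where $w^\top\tx>0$ and $-1$ where $w^\top\tx<0$.

We set $\sign(0)=0$. A \emph{threshold function} is a function $f=\sign(w^\top\tx)$ such that $w^\top\tx$ does not vanish on the cube. Excluding zeros loses no generality, since the intercept can be perturbed. For such an $f$ and any $\phi$ in the band,
\begin{equation}\label{eq:chow}
w^\top\big(\chi(f)-\chi(\phi)\big)=\E\big[\,|w^\top\tx|\,|f-\phi|\,\big].
\end{equation}
Hence $\chi(f)$ is a vertex of $\mathcal B$, and $\chi(\phi)=\chi(f)$ forces $\phi=f$. This is Chow's theorem. We study two problems.

\begin{itemize}
\item \textsc{Reconstruction.} Given $\alpha\in2^{-n}\mathbb Z^d$, promised to equal $\chi(f)$ for a threshold function $f$, output integer weights for $f$.
\item \textsc{Evaluation.} Given such an $\alpha$ and a point $x$, output $f(x)$.
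\end{itemize}
Nothing is required of an algorithm on other inputs. Every query made by our reductions satisfies the promise.

For a 3-CNF formula $\varphi$ with $N$ variables and $M$ clauses, let $\cnt$ be the number of satisfying assignments. Computing $\cnt$ is $\SP$-complete (Valiant, 1979). Deciding whether $\cnt\ge\theta$, for an integer $\theta$ given in binary, is $\PP$-complete under many-one reductions (Gill, 1977; Simon, 1977). By the sparsification lemma of Impagliazzo, Paturi and Zane (2001), the exponential time hypothesis (ETH) implies that, for some $c>0$, satisfiability of $\varphi$ cannot be decided in time $O(2^{c(N+M)})$.

\section{Motivating Examples}\label{sec:examples}

\subsection{Interval valued outcomes}
Suppose that a conditional mean is known only to lie in $[-1,1]$ and that the regressors are independent signs. Then $\mathcal B$ is the identification region for the coefficients of its best linear approximation. Each vertex of $\mathcal B$ arises from exactly one admissible conditional mean. \textsc{Reconstruction} asks for this function when the vertex is known.

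\subsection{Learning from one coordinate at a time}
A learner who sees the label $f(x)$ together with a single coordinate of each example can estimate $\chi(f)$ and nothing more (Birkendorf et al., 1998). \textsc{Reconstruction} is the computational task that remains when the sample is so large that $\chi(f)$ is known exactly.

\subsection{Weighted voting}
When the weights are nonnegative, $f$ is a voting rule and $\E[x_if(x)]$ is the probability that voter $i$ is pivotal (Dubey and Shapley, 1979). Reconstructing $f$ amounts to designing a rule that gives each voter a prescribed influence. We return to this example in Section \ref{sec:voting}.

\section{The Complexity of Reconstruction}\label{sec:main}

\subsection{Overview of the Results}

\subsubsection{The lower bound}
Let $s\in[0,1]$, and suppose that three random signs $Y_1,Y_2,Y_3$ have the second moment matrix
\begin{equation}\label{eq:Sigma}
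\Sigma(s)=\begin{pmatrix}1&(2s^2-1)/4&s/4\\ (2s^2-1)/4&1&s\\ s/4&s&1\end{pmatrix}.
\end{equation}
Multiplying out gives
\begin{equation}\label{eq:normal}
\Sigma(s)\,(4,\;1,\;-2s)^\top=(15/4,\;0,\;0)^\top .
\end{equation}
Thus $2sY_3-Y_2$ is a best linear approximation to $4Y_1$ in terms of $Y_2$ and $Y_3$. It is the reflection of $Y_2$ about $Y_3$, so its second moment is one for every $s$. The residual $4Y_1+Y_2-2sY_3$ has second moment $15$, and its cross moments with $Y_1,Y_2,Y_3$ are $15/4,0,0$. None of these numbers depends on $s$, whereas the last coefficient of the residual reveals $s$. We will take $s=2^{-N}\cnt$ and let $G$ be $2^N$ times the residual.

Jittering turns this regression into a threshold function. We add to $G+1$ a noise variable $V$, which is a linear form in new signs, and take the sign of the sum. For our choice of $V$, the resulting Chow parameters involve $G$ only through its mean, its cross moments with the other variables, and $\E[G^2]$.

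The signs $Y_k$ are dependent, so they cannot be coordinates of a uniform $x$. We generate them with a circuit, each gate of which is a linear equation, and we give these equations very large weights. The jittered index then decides the value of the function only at points where all the equations hold. Geometrically, the equations select a face of $\mathcal B$, and the index selects a vertex of that face.

\subsubsection{The upper bound}\label{sec:procedure}
In the other direction we search for a supporting direction by the ellipsoid method. Each query $w$ is answered as follows.
\begin{enumerate}
\item Scale $w$ to an integer vector and let $g=\sign(2w^\top\tx+1)$.
\item Compute $\chi(g)$ with a counting oracle.
\item If $\chi(g)=\alpha$, output the weights of $g$. Otherwise return $\alpha-\chi(g)$ as a cutting direction.
\end{enumerate}

\subsection{Designs and Conditions}\label{sec:conditions}

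All variables take values in $\{-1,1\}$. A \emph{circuit} consists of base variables and gates $t=1,\dots,T$. Gate $t$ has two inputs $p_t,q_t$, each of which is a base variable, an output of an earlier gate, or the negative of one of these. It introduces two new variables $z_t,r_t$, its outputs, and the affine form
\[
\ell_t=p_t+q_t-1+z_t-2r_t .
\]
This form vanishes exactly when $z_t=p_tq_t$ and $r_t=\min(p_t,q_t)$; see Lemma \ref{lem:gate}. Let $\nu$ be the law of the circuit variables when the base variables are uniform and all $\ell_t$ vanish.

A \emph{design} consists of a circuit, an integer $m\ge1$, and an \emph{index} $G=\sum_yW_y\,y$, where $y$ runs over the circuit variables. Put $R=2^m$. With $2m+1$ new variables $u_j,v_j,u_*$ we form the \emph{jitter}
\[
V=\sum_{j=0}^{m-1}2^j(u_j+v_j)+Ru_* .
\]
The function associated with the design is
\begin{equation}\label{eq:L}
f=\sign(L),\qquad L=4R\sum_{t=1}^T8^{T-t}\ell_t+G+1+V .
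\end{equation}
Its arguments are all the circuit and jitter variables. The symbol $\E$ continues to refer to the uniform distribution of these arguments, while $\E_\nu$ refers to $\nu$. We use the following conditions.

\begin{condition}[Range of the Index]\label{c:range}
The coefficients $W_y$ are even integers, and $\sum_y|W_y|\le R-2$.
\end{condition}

\begin{condition}[Moments of the Inputs]\label{c:inputs}
The numbers $\E_\nu[y]$, $\E_\nu[yp_t]$ and $\E_\nu[yq_t]$ are given, for every circuit variable $y$ and every gate $t$.
\end{condition}

\begin{condition}[Moments of the Index]\label{c:index}
The numbers $\E_\nu[G]$ and $\E_\nu[G^2]$ are given, and so is $\E_\nu[yG]$ for every circuit variable $y$.
\end{condition}

\subsubsection{Discussion and verification of conditions}
Condition \ref{c:range} keeps the index within the range on which the jitter acts polynomially. Condition \ref{c:inputs} does not ask for the correlation between two variables that are never used as inputs. This is where $s$ will be hidden. Condition \ref{c:index} does not ask for the coefficients $W_y$.

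\begin{example*}[The counting design]
Let $\varphi$ be a 3-CNF formula with $N\ge1$ variables and clauses $c=1,\dots,M$. The base variables are of two kinds. The \emph{data variables} are two assignments $\xi,\xi^*\in\{-1,1\}^N$, signs $\omega_c,\omega_c^*$ for each clause, and three signs $\kappa_0,\kappa_1,\kappa_2$. The \emph{masks} are $\eta_1$, $\eta_2$ and $\mu_{k,c}$, for $k=1,2,3$ and $c=0,\dots,M$.

Let $e_c=\omega_c$ if $\xi$ violates clause $c$, and $e_c=1$ otherwise. Define $e_c^*$ in the same way from $\xi^*$ and $\omega_c^*$. Define the factors $e_{k,c}$ by the following table.
\[
\begin{array}{l|cc}
 & c=0 & 1\le c\le M\\ \hline
k=1,\ \text{if }\kappa_0=1 & 1 & e_c^*\\
k=1,\ \text{if }\kappa_0=-1 & \min(\kappa_1,\kappa_2) & e_c\\
k=2 & 1 & e_c\\
k=3 & 1 & 1
\end{array}
\]
Each factor depends on at most nine data variables. Put $h_k=\prod_{c=0}^Me_{k,c}$. The circuit has three parts.
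\begin{enumerate}
\item[(a)] For each $(k,c)$, a bounded number of gates computes $e_{k,c}$ or its negative, starting from at most nine data variables. This is possible because minimum and negation generate all Boolean functions, including the constant $\min(y,-y)=-1$.
\item[(b)] For each $k$ and for $c=0,\dots,M$ in turn, three gates have the product outputs
\[
F_{k,c}=e_{k,c}\,\mu_{k,c},\qquad A_{k,c}=A_{k,c-1}F_{k,c},\qquad D_{k,c}=D_{k,c-1}\,\mu_{k,c},
\]
where $A_{k,-1}=\eta_1$ and $D_{k,-1}=\eta_2$.
\item[(c)] Three \emph{terminal} gates have the product outputs $Y_k=A_{k,M}D_{k,M}$.
\end{enumerate}
Under $\nu$ the masks $\mu_{k,c}$ cancel in $Y_k$, so that $Y_k=\eta_1\eta_2h_k$. Finally we take
\begin{equation}\label{eq:G}
m=N+3,\qquad G=2^{N+2}Y_1+2^NY_2-2(\cnt)\,Y_3 .
\end{equation}
Lemma \ref{lem:design} shows that \ref{c:range} holds, and that all the moments in \ref{c:inputs} and \ref{c:index} can be computed from $\varphi$ in polynomial time.
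\end{example*}

\subsection{Theoretical Results}

For a circuit variable $y$, let $\tau(y)$ be the number of the gate that introduces it. Set $\tau(y)=0$ for base variables and for the constant $y=1$. Let $\delta(y)=0$ when $\tau(y)=0$, and let
\[
\delta(z_t)=\tfrac14,\qquad \delta(r_t)=-\tfrac34+\tfrac18\,\E_\nu[(1-p_t)(1-q_t)] .
\]

\begin{theorem}[Chow Parameters of a Jittered Design]\label{thm:formula}
Under \ref{c:range}, the function $f$ in \eqref{eq:L} is a threshold function. For $y=1$ and for every circuit variable $y$,
\begin{equation}\label{eq:formula}
\E[fy]=4^{1-\tau(y)}\delta(y)+\sum_{t=\tau(y)+1}^T4^{-t}\,\E_\nu[y(p_t+q_t-1)]+4^{-T}\,\frac{\E_\nu[y(G+1)]}{2R}.
\end{equation}
For the jitter variables,
\begin{equation}\label{eq:formulajit}
\E[fu_j]=\E[fv_j]=4^{-T}\frac{2^j}{2R},\qquad
\E[fu_*]=4^{-T}\Big(\frac34-\frac{\E_\nu[G^2+2G]}{4R^2}\Big).
\end{equation}
In particular, $\chi(f)$ can be computed in polynomial time from the circuit, $R$, and the moments in \ref{c:inputs} and \ref{c:index}.
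\end{theorem}

Applying this result to the counting design gives our main theorem.

\begin{theorem}[Encoding a Count in a Vertex]\label{thm:encode}
To every 3-CNF formula $\varphi$ with $N\ge 1$ variables and $M$ clauses there corresponds a threshold function $f_\varphi$ of $n=O(N+M)$ variables, with integer weights of size $2^{O(n)}$, such that the following can be computed deterministically in polynomial time:
\begin{enumerate}
\item[(i)] the vector $\chi(f_\varphi)$;
\item[(ii)] all weights of $f_\varphi$ but one, the remaining weight being positive;
\item[(iii)] for any given integer $0\le\theta\le2^N$, a point $x_\theta$ such that $f_\varphi(x_\theta)=1$ if and only if $\cnt\ge\theta$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Reconstruction by Counting]\label{thm:upper}
\textsc{Reconstruction} can be solved deterministically in polynomial time with a $\SP$ oracle. Without an oracle it can be solved in time $2^{n/2}n^{O(1)}$.
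\end{theorem}

\begin{theorem}[Complexity of the Exact Chow Parameters Problem]\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(i)] \textsc{Reconstruction} is $\SP$-hard under reductions that make one query. \textsc{Evaluation} is $\PP$-hard under many-one reductions. Both statements remain true if all weights but one are supplied with the input.
\item[(ii)] Both problems are polynomial-time Turing equivalent to computing $\cnt$. Each has a polynomial-time algorithm if and only if $\mathsf P=\PP$.
\item[(iii)] Under ETH there is a constant $c>0$ such that neither problem can be solved in time $O(2^{cn})$.
\end{enumerate}
\end{theorem}

\begin{remark}
The lower bounds use the output only to evaluate $f$. They therefore apply equally if the algorithm may return any Boolean circuit for $f$. They also restrict approximation schemes, since two functions that disagree with probability less than $2^{-n}$ are equal. Reconstruction with error $\epsilon$ in time polynomial in $n$ and $\log(1/\epsilon)$ would imply $\mathsf P=\PP$. Under ETH, time $n^{O(1)}\epsilon^{-c}$ is impossible for some $c>0$.
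\end{remark}

\begin{remark}
Theorem \ref{thm:main} extends to polynomial threshold functions of any fixed degree $K\ge1$. Here $\tx$ is the vector of all multilinear monomials of degree at most $K$, and \eqref{eq:chow} still holds (Bruck, 1990). For the lower bounds, add variables $y_1,\dots,y_{K-1}$ and consider $y_1\cdots y_{K-1}f_\varphi(x)$. Its Fourier coefficients of degree at most $K$ are the entries of $\chi(f_\varphi)$ together with zeros. The proof of the oracle bound in Theorem \ref{thm:upper} applies unchanged with $d=O(n^K)$.
\end{remark}

\section{Application: designing a weighted voting game}\label{sec:voting}

\subsection{Setup}
A weighted voting game is a threshold function $F(x)=\sign(\sum_iw_ix_i-\vartheta)$ with all $w_i\ge0$. It is \emph{decisive} if $F(-x)=-F(x)$ for all $x$. The \emph{Banzhaf value} of voter $i$ is $\beta_i(F)=\E[x_iF(x)]$, the probability that $i$ is pivotal. The \emph{normalized Banzhaf index} is $\beta(F)/\sum_i\beta_i(F)$. Neither vector reports the mean of $F$, so a design problem could in principle have several solutions, some of them easy to find. The proof below excludes this for the instances we construct.

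\subsection{Results}

\begin{theorem}[Voting Design under a Promise]\label{thm:banzhaf}
Each of the following problems is $\SP$-hard under reductions that make one query.
\begin{enumerate}
\item[(i)] Given a vector that is promised to be the vector of Banzhaf values of a weighted voting game, find a weighted voting game with these values.
\item[(ii)] Given a vector that is promised to be the normalized Banzhaf index of a decisive weighted voting game, find a decisive weighted voting game with this index.
\end{enumerate}
\end{theorem}

Exact voting design is thus hard apart from the question of whether the target is attainable. Publishing the Banzhaf values of a game in use need not allow anyone to recover its rule efficiently.

\section{Conclusion}\label{sec:conclusion}

This paper shows that the exact Chow parameters problem is equivalent to counting. A threshold function is identified by its best linear approximation, but unless $\mathsf P=\PP$ it cannot be recovered from it in polynomial time. The hard instances are vertices of a jittered face of the set of best linear approximations. Their coordinates record the fit of a regression and conceal its slope.

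Two matters are not settled here. \textsc{Evaluation} is $\PP$-hard and is solvable in $\mathsf P^{\PP}$, and we do not determine its exact degree under many-one reductions. We also do not determine the best exponent in the running time, which under ETH lies between $cn$ and $n/2$.

\appendix

\section{Notation}

\begin{center}
\begin{tabular}{ll}
$\E,\ \Prob$ & expectation and probability for independent uniform signs;\\
$\E_\nu$ & expectation when the base variables are uniform and all $\ell_t$ vanish;\\
$\chi(\phi),\ \sigma(w)$ & $\E[\tx\phi]$ and $\E|w^\top\tx|$;\\
$\mathcal E_t$ & the event $\{\ell_1=\dots=\ell_t=0\}$, with $\mathcal E_0$ the whole cube;\\
$s$ & $2^{-N}\cnt$.
\end{tabular}
\end{center}

\section{Proof of the Results}

\subsection{Proof of Theorems 1 and 2}

\textbf{Step 1.} (The sign of $L$.) By \ref{c:range}, $H:=G+1$ is odd and $|H|<R$ at every point of the cube. By Lemma \ref{lem:jitter}, $H+V$ is odd and $|H+V|<4R$. By Lemma \ref{lem:gate}, each $\ell_t$ is even and $|\ell_t|\le6$. Suppose that $t$ is the first gate with $\ell_t\ne0$. Its term in $L$ has absolute value at least $8R\cdot8^{T-t}$. The later terms, including $H+V$, have total absolute value at most
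\[
24R\,\frac{8^{T-t}-1}{7}+4R\le4R\cdot8^{T-t}.
\]
Hence $L$ has the sign of $\ell_t$. If all $\ell_t$ vanish, then $L=H+V\ne0$. So $f$ is a threshold function, and
\begin{equation}\label{eq:decomp}
f=\sum_{t=1}^T1_{\mathcal E_{t-1}}\sign(\ell_t)+1_{\mathcal E_T}\sign(H+V).
\end{equation}

\textbf{Step 2.} (Conditioning.) For each value of the base variables, exactly one of the $4^t$ values of the outputs of the first $t$ gates satisfies $\mathcal E_t$. Therefore $\Prob(\mathcal E_t)=4^{-t}$. Conditionally on $\mathcal E_t$, the circuit variables with $\tau(y)\le t$ have the same joint law as under $\nu$. All other variables, including the jitter variables, are uniform and independent of them and of each other.

\textbf{Step 3.} (The gate terms.) Condition on $\mathcal E_{t-1}$ and average over $(z_t,r_t)$ using Lemma \ref{lem:gate}. This gives
\[
\E[y\,1_{\mathcal E_{t-1}}\sign(\ell_t)]=
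\begin{cases}
4^{-t}\,\E_\nu[y(p_t+q_t-1)]&\text{if }\tau(y)<t,\\
4^{1-t}\,\delta(y)&\text{if }\tau(y)=t,\\
0&\text{if $\tau(y)>t$ or $y$ is a jitter variable.}
\end{cases}
\]
In the last case $y$ has mean zero and is independent of $\ell_1,\dots,\ell_t$.

\textbf{Step 4.} (The jitter term.) Condition on $\mathcal E_T$ and average over the jitter variables using Lemma \ref{lem:jitter}. For $y=1$ or a circuit variable $y$,
\[
\E[y\,1_{\mathcal E_T}\sign(H+V)]=4^{-T}\,\E_\nu[yH]/(2R).
\]
For the jitter variables the same lemma gives the expressions in \eqref{eq:formulajit}, because $H^2-1=G^2+2G$. Summing the terms of \eqref{eq:decomp} proves \eqref{eq:formula} and \eqref{eq:formulajit}. Each input is a circuit variable up to sign, so every expectation in these formulas is a linear combination of $1$ and the moments in \ref{c:inputs} and \ref{c:index}. This proves Theorem \ref{thm:formula}.

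\textbf{Step 5.} (The counting design.) Let $f_\varphi$ be the function of the counting design. There are $O(N+M)$ base variables, $O(M+1)$ gates and $2N+7$ jitter variables. Hence $n=O(N+M)$, and the weights in \eqref{eq:L} are integers of size $2^{O(n)}$. Claim (i) of Theorem \ref{thm:encode} follows from Theorem \ref{thm:formula} and Lemma \ref{lem:design}.

The number $\cnt$ enters $L$ only through the weight of $Y_3$. If $t=\tau(Y_3)$, this weight is $4R\cdot8^{T-t}-2\cnt$. It is positive because $R=2^{N+3}$. This proves claim (ii).

\textbf{Step 6.} (The point $x_\theta$.) Set $\eta_1=-1$, set all other base variables to $1$, and choose the gate outputs so that all $\ell_t$ vanish. Then $Y_3=\eta_1\eta_2=-1$, and the values of $Y_1$ and $Y_2$ are known. The integer
\[
-2^{N+2}Y_1-2^NY_2-2\theta
\]
is even and has absolute value at most $7\cdot2^N<R$. By Lemma \ref{lem:jitter} we can choose the jitter variables so that $V$ equals this integer. At the resulting point $x_\theta$ we have $L=2(\cnt-\theta)+1$, which proves claim (iii). \qed

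\subsection{Proof of Theorems 3 and 4}

\textbf{Step 1.} (A set of valid weights.) Let $\alpha=\chi(f)$. The polyhedron
\[
\{w:\ f(x)\,w^\top\tx\ge1\text{ for all }x\}
\]
is nonempty. It contains no line, because the vectors $\tx$ span $\mathbb R^d$, so it has a vertex $w^*$. This vertex solves a nonsingular system whose coefficients and right side have entries $\pm1$. By Cramer's rule, $|w_i^*|\le d!$ for all $i$. Put $\mathcal K=w^*+[-1/d,1/d]^d$. This cube has volume $(2/d)^d$ and lies in the ball of radius $d\,(d!+1)$ about the origin. Every $v\in\mathcal K$ satisfies $f(x)\,v^\top\tx\ge0$ for all $x$, and hence $v^\top\alpha=\sigma(v)$.

\textbf{Step 2.} (The cuts are valid.) Consider a query $w$ and the function $g$ of Section \ref{sec:procedure}. It is a threshold function, and it agrees with $\sign(w^\top\tx)$ wherever $w^\top\tx\ne0$. Thus $w^\top\chi(g)=\sigma(w)$. If $\chi(g)=\alpha$, then $g=f$ by \eqref{eq:chow}, and the output is correct. Otherwise $a=\alpha-\chi(g)$ is nonzero, and \eqref{eq:support} gives
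\[
a^\top w=w^\top\alpha-\sigma(w)\le0\le\sigma(v)-v^\top\chi(g)=a^\top v\qquad\text{for all }v\in\mathcal K .
\]

\textbf{Step 3.} (Running time.) Apply Lemma \ref{lem:ellipsoid} with volume bound $d^{-d}$. The cuts have polynomial length, and no ellipsoid of that volume contains $\mathcal K$. So the procedure must find $\chi(g)=\alpha$ within polynomial time. Each coordinate of $\chi(g)$ is obtained from the count $\#\{x:g(x)\tx_i=1\}$, which is a $\SP$ function of the weights and $i$.

Without an oracle, these counts reduce to counting the points at which an affine form is positive, with at most one variable fixed. Split the variables into two halves, list the partial sums of each half, sort the lists and scan them, as in Horowitz and Sahni (1974). This takes time $2^{n/2}n^{O(1)}$ and completes the proof of Theorem \ref{thm:upper}.

\textbf{Step 4.} (Proof of Theorem \ref{thm:main}.) Given $\varphi$, compute $\chi(f_\varphi)$ by Theorem \ref{thm:encode}(i). One query to \textsc{Reconstruction} returns weights for a function with these Chow parameters, and that function is $f_\varphi$ by \eqref{eq:chow}. Evaluating it at the points $x_\theta$, we find $\cnt$ by binary search. The map $(\varphi,\theta)\mapsto(\chi(f_\varphi),x_\theta)$ is a many-one reduction from the question whether $\cnt\ge\theta$ to \textsc{Evaluation}; values of $\theta$ outside $[0,2^N]$ are trivial. By Theorem \ref{thm:encode}(ii), both reductions can supply all weights but one. This proves (i).

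Claim (ii) follows from (i), Theorem \ref{thm:upper} and binary search. For (iii), take $\theta=1$. An algorithm for either problem running in time $O(2^{cn})$ then decides satisfiability in time $2^{O(c(N+M))}(N+M)^{O(1)}$. For small enough $c$ this contradicts ETH. \qed

\subsection{Proof of Theorem 5}

\textbf{Step 1.} Let $w_0,\dots,w_n$ be the weights of $f_\varphi$, and let $\alpha=\chi(f_\varphi)$. Put $\varepsilon_i=1$ if $w_i\ge0$, and $\varepsilon_i=-1$ otherwise. These signs are computable by Theorem \ref{thm:encode}(ii). Consider the decisive game with $n+1$ voters
\[
F(x_0,\dots,x_n)=\sign\Big(\sum_{i=0}^n|w_i|x_i\Big).
\]
With $x_i^\circ=\varepsilon_ix_i$ we have $F(x)=x_0^\circ f_\varphi(x_0^\circ x_1^\circ,\dots,x_0^\circ x_n^\circ)$. It follows that $\beta_i(F)=\varepsilon_i\alpha_i$. So $\beta(F)$ is computable in polynomial time, and any representation of $F$ allows us to evaluate $f_\varphi$.

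\textbf{Step 2.} The game $F$ has intercept zero. Hence \eqref{eq:chow} shows that every game $F'$ satisfies
\begin{equation}\label{eq:games}
\sum_i|w_i|\,\beta_i(F')\le\sum_i|w_i|\,\beta_i(F),
\end{equation}
with equality only if $F'=F$. The right side is positive. In problem (i) the only solution is therefore $F$.

\textbf{Step 3.} Let $F'$ solve problem (ii), so that $\beta(F')=\lambda\beta(F)$ for some $\lambda>0$. By \eqref{eq:games}, $\lambda\le1$. The game $F'=\sign(\sum_iw_i'x_i-\vartheta)$ is decisive. So $F'(x)=1$ implies both $\sum_iw'_ix_i>\vartheta$ and $-\sum_iw_i'x_i<\vartheta$, and hence $\sum_iw_i'x_i>0$. Thus $F'$ also has a representation with intercept zero. Exchanging the roles of $F$ and $F'$ in \eqref{eq:games} gives $\lambda\ge1$. Hence $\lambda=1$ and $F'=F$. In both problems we recover $\cnt$ as in the proof of Theorem \ref{thm:main}. \qed

\subsection{Main Lemmas for the Proofs of Theorems 1 and 2}

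\begin{lemma}[One Gate]\label{lem:gate}
Fix $p,q\in\{-1,1\}$ and let $\ell=p+q-1+z-2r$. Then $\ell$ is even and $|\ell|\le6$. It vanishes exactly when $z=pq$ and $r=\min(p,q)$. If $z$ and $r$ are independent uniform signs, then
\[
\E[\sign\ell]=\frac{p+q-1}{4},\qquad \E[z\sign\ell]=\frac14,\qquad
\E[r\sign\ell]=-\frac34+\frac{(1-p)(1-q)}{8}.
\]
\end{lemma}

\noindent\textbf{Proof.} All the claims can be read from the table of values of $\ell$:
\[
\begin{array}{l|cccc}
(z,r)&(1,1)&(-1,1)&(1,-1)&(-1,-1)\\ \hline
p+q=2&0&-2&4&2\\
p+q=0&-2&-4&2&0\\
p+q=-2&-4&-6&0&-2
\end{array}
\]
\qed

\begin{lemma}[Exact Jittering]\label{lem:jitter}
Let $H$ be a fixed odd integer with $|H|<R$. Then $H+V$ is odd and $|H+V|<4R$. With $S=\sign(H+V)$,
\[
\E[S]=\frac{H}{2R},\qquad \E[u_jS]=\E[v_jS]=\frac{2^j}{2R},\qquad
\E[u_*S]=\frac34-\frac{H^2-1}{4R^2}.
\]
Moreover, every even integer of absolute value at most $R$ is the value of $V$ at a point computable in polynomial time.
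\end{lemma}

\noindent\textbf{Proof.} \textbf{Step 1.} Put $U=\sum_{j<m}2^ju_j$ and $U^*=\sum_{j<m}2^jv_j$. They are independent and uniform on the odd integers in $(-R,R)$, and $V=U+U^*+Ru_*$. This gives the parity and the bound. The variable $Z=U^*+Ru_*$ is uniform on the $2R$ odd integers in $(-2R,2R)$. To give $V$ a prescribed even value $b$ with $|b|\le R$, use binary expansions to make $U=1$ and $Z=b-1$.

\textbf{Step 2.} If $a$ is even and $|a|\le2R$, exactly $R+a/2$ of the values of $Z$ exceed $-a$. Hence $\E[\sign(a+Z)]=a/(2R)$. Taking $a=H+U$, we obtain
\[
\E[S\mid u_0,\dots,u_{m-1}]=\frac{H+U}{2R}.
\]
The formulas for $\E[S]$ and $\E[u_jS]$ follow. The formula for $\E[v_jS]$ follows by exchanging $U$ and $U^*$.

\textbf{Step 3.} Averaging over $u_*$ gives $\E[u_*S]=\Prob(|H+U+U^*|<R)$. The integer $J=(U+U^*)/2$ satisfies $\Prob(J=i)=(R-|i|)/R^2$ for $|i|\le R$. We have $H+2J>R$ exactly when $J\ge i_0:=(R-H+1)/2$, and $1\le i_0\le R$. Therefore
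\[
\Prob(H+2J>R)=\frac{(R-i_0)(R-i_0+1)}{2R^2}=\frac{(R+H)^2-1}{8R^2}.
\]
By symmetry, $\Prob(H+2J<-R)=((R-H)^2-1)/(8R^2)$. The odd number $H+2J$ never equals $\pm R$. Subtracting the two tail probabilities from one proves the last formula. \qed

\begin{lemma}[Moments of the Counting Design]\label{lem:design}
The counting design satisfies \ref{c:range}. All the moments in \ref{c:inputs} and \ref{c:index} can be computed from $\varphi$ in polynomial time.
\end{lemma}

\noindent\textbf{Proof.} The coefficients in \eqref{eq:G} are even. Their absolute values sum to at most $7\cdot2^N\le2^{N+3}-2$, which is \ref{c:range}. In the rest of the proof all variables have law $\nu$. Thus they are functions of the independent uniform base variables, and each gate satisfies
\begin{equation}\label{eq:min}
r_t=\tfrac12(p_t+q_t+z_t-1).
\end{equation}

\textbf{Step 1.} (A spanning family.) Let $\mathcal V$ consist of the constant $1$ and all circuit variables other than the six outputs of the terminal gates. Every gate input belongs to $\mathcal V$ up to sign. By the construction and \eqref{eq:min}, each member of $\mathcal V$ is an explicit linear combination of at most four functions of the following types:
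\begin{enumerate}
\item[(I)] an explicit function of at most nine data variables;
\item[(II)] $\mu_{k,c}$ or $\mu_{k,c}\,e_{k,c}$;
\item[(III)] $\eta_1$, $\eta_2$, $A_{k,c}=\eta_1\prod_{j=0}^c\mu_{k,j}\,e_{k,j}$ or $D_{k,c}=\eta_2\prod_{j=0}^c\mu_{k,j}$, with $c\ge0$.
\end{enumerate}
Each of these functions is a monomial in the masks multiplied by a function of the data variables. Two such functions are orthogonal whenever their mask monomials differ.

\textbf{Step 2.} (Moments within $\mathcal V$.) The functions of type (III) have pairwise distinct mask monomials. Each of these monomials contains exactly one of $\eta_1,\eta_2$, while those of types (I) and (II) contain neither. So the functions of type (III) are orthonormal, and they are orthogonal to the other two types. A product of two functions of types (I) and (II) depends on at most twenty base variables, and its mean is found by enumeration. Hence $\E_\nu[yy']$ is computable in polynomial time for all $y,y'\in\mathcal V$.

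\textbf{Step 3.} (The terminal variables.) The variable $Y_k=\eta_1\eta_2h_k$ has mask monomial $\eta_1\eta_2$, which does not occur in Step 1. Therefore
\begin{equation}\label{eq:orth}
\E_\nu[Y_k\,y]=0\qquad\text{for all }y\in\mathcal V\text{ and }k=1,2,3 .
\end{equation}
By \eqref{eq:min}, the other output of the $k$th terminal gate is
\begin{equation}\label{eq:rk}
\tfrac12(A_{k,M}+D_{k,M}-1)+\tfrac12Y_k .
\end{equation}
Step 2, \eqref{eq:orth} and \eqref{eq:rk} give all the moments in \ref{c:inputs}.

\textbf{Step 4.} (The hidden correlations.) Given $\xi$, the signs $e_1,\dots,e_M$ are independent. The conditional mean of $e_c$ is one if $\xi$ satisfies clause $c$, and zero otherwise. So $h=\prod_{c=1}^Me_c$ has mean $s$, and $h^*=\prod_{c=1}^Me_c^*$ is an independent copy of $h$. We have $h_2=h$ and $h_3=1$. Also $h_1=h^*$ if $\kappa_0=1$, and $h_1=\min(\kappa_1,\kappa_2)\,h$ if $\kappa_0=-1$. Since $\min(\kappa_1,\kappa_2)$ has mean $-1/2$,
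\[
\E_\nu[h_1h_2]=\frac{s^2}{2}-\frac14,\qquad
\E_\nu[h_1h_3]=\frac s2-\frac s4=\frac s4,\qquad
\E_\nu[h_2h_3]=s .
\]
As $Y_jY_k=h_jh_k$, the second moment matrix of $(Y_1,Y_2,Y_3)$ is the matrix $\Sigma(s)$ in \eqref{eq:Sigma}.

\textbf{Step 5.} (Moments of the index.) We have $G=2^N(4Y_1+Y_2-2sY_3)$. By \eqref{eq:normal},
\[
\E_\nu[Y_1G]=\tfrac{15}{4}\,2^N,\qquad \E_\nu[Y_2G]=\E_\nu[Y_3G]=0,\qquad \E_\nu[G^2]=15\cdot4^N .
\]
By \eqref{eq:orth}, $\E_\nu[yG]=0$ for all $y\in\mathcal V$, including $y=1$. The cross moment of $G$ with the variable \eqref{eq:rk} is $\frac12\E_\nu[Y_kG]$. These are all the moments in \ref{c:index}, and none of them depends on $s$. \qed

\subsection{An Auxiliary Result on Convex Feasibility}

The proof of Theorem \ref{thm:upper} uses the central-cut ellipsoid method in the following form.

\begin{lemma}[Gr\"otschel, Lov\'asz and Schrijver, 1988, Theorem 3.2.1]\label{lem:ellipsoid}
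Let $\mathcal K\subset\mathbb R^d$ be a closed convex set contained in the ball of radius $\rho$ about the origin, and let $\gamma>0$, with $\rho$ and $\gamma$ rational. There is a deterministic algorithm that receives $d,\rho,\gamma$, queries rational points $w$, and has the following property. If every query is answered with a nonzero rational vector $a$ such that $a^\top v\ge a^\top w$ for all $v\in\mathcal K$, then the algorithm ends with an ellipsoid of volume at most $\gamma$ that contains $\mathcal K$. Its running time is polynomial in $d$ and in the encoding lengths of $\rho$, $\gamma$ and the answers.
\end{lemma}

\section*{References}
\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=1pt}\small
\item Beresteanu, A., and F. Molinari (2008): ``Asymptotic properties for a class of partially identified models,'' \emph{Econometrica}, 76, 763--814.
\item Birkendorf, A., E. Dichterman, J. Jackson, N. Klasner, and H. U. Simon (1998): ``On restricted-focus-of-attention learnability of Boolean functions,'' \emph{Machine Learning}, 30, 89--123.
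\item Bontemps, C., T. Magnac, and E. Maurin (2012): ``Set identified linear models,'' \emph{Econometrica}, 80, 1129--1155.
\item Bresler, G., D. Gamarnik, and D. Shah (2014): ``Hardness of parameter estimation in graphical models,'' \emph{Advances in Neural Information Processing Systems}, 27.
\item Bruck, J. (1990): ``Harmonic analysis of polynomial threshold functions,'' \emph{SIAM Journal on Discrete Mathematics}, 3, 168--177.
\item Chandrasekhar, A., V. Chernozhukov, F. Molinari, and P. Schrimpf (2012): ``Inference for best linear approximations to set identified functions,'' arXiv:1212.5627.
\item Chow, C. K. (1961): ``On the characterization of threshold functions,'' \emph{Proceedings of the Symposium on Switching Circuit Theory and Logical Design}, 34--38.
\item De, A., I. Diakonikolas, V. Feldman, and R. A. Servedio (2014): ``Nearly optimal solutions for the Chow parameters problem and low-weight approximation of halfspaces,'' \emph{Journal of the ACM}, 61(2). Section numbers refer to arXiv:1206.0985.
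\item Diakonikolas, I., and D. M. Kane (2019): ``Degree-$d$ Chow parameters robustly determine degree-$d$ PTFs (and algorithmic applications),'' \emph{Proceedings of STOC}; arXiv:1811.03491.
\item Diakonikolas, I., and C. Pavlou (2019): ``On the complexity of the inverse semivalue problem for weighted voting games,'' \emph{Proceedings of AAAI}.
\item Dubey, P., and L. S. Shapley (1979): ``Mathematical properties of the Banzhaf power index,'' \emph{Mathematics of Operations Research}, 4, 99--131.
\item Ehrenfeucht, A., and M. Karpinski (1990): ``The computational complexity of (XOR, AND)-counting problems,'' technical report, International Computer Science Institute.
\item Gill, J. (1977): ``Computational complexity of probabilistic Turing machines,'' \emph{SIAM Journal on Computing}, 6, 675--695.
\item Gopalan, P., N. Nisan, and T. Roughgarden (2018): ``Public projects, Boolean functions, and the borders of Border's theorem,'' \emph{ACM Transactions on Economics and Computation}, 6.
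\item Gr\"otschel, M., L. Lov\'asz, and A. Schrijver (1988): \emph{Geometric Algorithms and Combinatorial Optimization}. Springer.
\item Horowitz, E., and S. Sahni (1974): ``Computing partitions with applications to the knapsack problem,'' \emph{Journal of the ACM}, 21, 277--292.
\item Impagliazzo, R., R. Paturi, and F. Zane (2001): ``Which problems have strongly exponential complexity?'' \emph{Journal of Computer and System Sciences}, 63, 512--530.
\item Ishai, Y., A. Sahai, and D. Wagner (2003): ``Private circuits: securing hardware against probing attacks,'' \emph{Proceedings of CRYPTO}, 463--481.
\item Karp, R. M. (1972): ``Reducibility among combinatorial problems,'' in \emph{Complexity of Computer Computations}, 85--103. Plenum.
\item Montanari, A. (2015): ``Computational implications of reducing data to sufficient statistics,'' \emph{Electronic Journal of Statistics}, 9, 2370--2390.
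\item O'Donnell, R., and R. A. Servedio (2011): ``The Chow parameters problem,'' \emph{SIAM Journal on Computing}, 40, 165--199.
\item Simon, J. (1977): ``On the difference between one and many,'' \emph{Proceedings of ICALP}, 480--491.
\item Valiant, L. G. (1979): ``The complexity of enumeration and reliability problems,'' \emph{SIAM Journal on Computing}, 8, 410--421.
\item Winder, R. O. (1971): ``Chow parameters in threshold logic,'' \emph{Journal of the ACM}, 18, 265--289.
\end{list}

\end{document}
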